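# The nonlinear Schrödinger equation on a metric graph as the limit of thin waveguide networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the time-dependent cubic nonlinear Schrödinger equation (NLS) on an arbitrary finite metric graph from NLS on a network of thin tubes in dimension two or three. The walls may be Dirichlet or Neumann, the nonlinearity may have either sign, and the junctions may have any shape. We identify the vertex conditions and give a convergence rate. We also show that geometry alone does not determine the limit: mass trapped in a junction can add a δ-type vertex coupling proportional to that mass.

## 1. Introduction

NLS on metric graphs is the standard model for condensates and light in branched waveguides [3]. Noja [2] posed the problem of justifying it: does NLS on thin tubes converge to NLS on the graph, and with which vertex conditions? The best previous results are as follows.

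* **Without junctions.** Méhats and Raymond [1] derived one-dimensional NLS in a curved planar Dirichlet tube of width $\varepsilon$, with error $O(\varepsilon^{1/2})$ for data of bounded energy. Von Keler and Teufel [4] treated many bosons in a three-dimensional tube.
* **Linear equation.** Neumann networks give Kirchhoff or δ conditions [5, 6]. For Dirichlet networks, the conditions are determined by the bounded threshold solutions of the junctions (Molchanov–Vainberg [7], Grieser [8]; see also [9]).
* **Nonlinear equation with junctions.** The rigorous results concern stationary solutions with Neumann walls: Kosugi [10], Le Coz–Shakarov [11], and most recently Shakarov [12] for a cross. The evolution was studied formally and numerically in [13].

To my knowledge, no convergence theorem was known for the NLS evolution through a junction, for either wall condition. Theorem 1 provides one. Theorem 2 exhibits a vertex coupling with no linear counterpart.

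The main obstacle is that Dirichlet junctions typically trap modes below the threshold. The renormalized Hamiltonian then has eigenvalues of order $-\varepsilon^{-2}$, and the energy bound on which [1] rests fails. We first build a low-energy model whose energy is coercive, and then show that the true flow follows it.

## 2. Setting and results

**Networks.** Let $d\in\{2,3\}$, and let $G$ be a finite metric graph with edge lengths $\ell_e\in[\ell_0,\infty]$, $\ell_0>0$. Fix bounded Lipschitz domains $S_e\subset\mathbb R^{d-1}$ (cross-sections) and $C_v\subset\mathbb R^d$ (junctions). The boundary of $C_v$ contains disjoint flat copies of the $S_e$, called mouths, one for each edge end at $v$.

Gluing a half-cylinder to each mouth gives a domain $X_v$, assumed Lipschitz. Gluing the $\varepsilon C_v$ to the tubes $(0,\ell_e)\times\varepsilon S_e$ gives the network $\Omega_\varepsilon$. The walls are all Dirichlet or all Neumann.

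Assume that the Laplacians on the $S_e$ have a common lowest eigenvalue $\mu$, which is automatic for Neumann walls. Let $\chi_e>0$ be the normalized eigenfunctions and $\gamma_e=\int\chi_e^4$. For $g$ on $G$, write $g\chi$ for the function equal to $g_e(x)\chi_e(y/\varepsilon)$ on the tubes and to $0$ on the junctions.

Integrals on $\Omega_\varepsilon$ use the measure $\varepsilon^{1-d}dx$, so a junction has measure of order $\varepsilon$. The $L^2$ norm is $\|\cdot\|$, and
$$\|f\|_\varepsilon^2=\|f\|^2+\varepsilon^2\|\nabla f\|^2 .$$
Throughout, $\varepsilon$ is small and constants are independent of it. The rescaled Sobolev inequality gives
$$\|f\|_{L^p}\lesssim\varepsilon^{1/p-1/2}\|f\|^{1-s}\|f\|_\varepsilon^{s},\qquad s=\tfrac32-\tfrac3p,\quad 2\le p\le6. \tag{1}$$

**The equation.** We allow bounded real potentials $V,W$ supported in the junctions; both may be zero. For $\sigma\in\mathbb R$, consider
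$$i\psi_t=H\psi+N(\psi),\qquad N(\psi)=\sigma|\psi|^2\psi, \tag{2}$$
$$H=H_0+\mathcal W,\qquad H_0=-\Delta+\varepsilon^{-2}(V(\cdot/\varepsilon)-\mu),\qquad \mathcal W=\varepsilon^{-1}W(\cdot/\varepsilon).$$
This is the critical scaling of [1]. Let $q,q_0$ be the forms of $H,H_0$, with domain $\mathcal V=H^1_0$ or $H^1$. The energy is $E(f)=\frac12q(f)+\frac\sigma4\|f\|_{L^4}^4$.

A *solution* is a weak solution $\psi\in L^\infty(\mathbb R_+;\mathcal V)\cap W^{1,\infty}(\mathbb R_+;\mathcal V')$ with $E(\psi(t))\le E(\psi_0)$ and $\|\psi(t)\|_\varepsilon\le\varepsilon^{-1/2}$. Its mass is conserved. If $\|\psi_0\|_\varepsilon\lesssim1$, then (1) gives $\|\psi\|_\varepsilon^2\lesssim1+\varepsilon\|\psi\|_\varepsilon^3$, hence
$$\|\psi(t)\|_\varepsilon\lesssim1. \tag{3}$$
By continuity, the size condition is automatic for solutions continuous in $\mathcal V$.

Solutions exist. Indeed, the spectral Galerkin approximations satisfy (3). Mass conservation upgrades their weak convergence to convergence in $L^2\cap L^4$, which gives the energy inequality. Our theorems apply to every solution, so uniqueness is not needed.

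**The limit equation.** Let $A_v=-\Delta+V-\mu$ on $X_v$. By separation of variables, a bounded solution of $A_v\Phi=0$ equals $a_e\chi_e$ on each end, up to exponentially decaying higher modes. Let $Y_v\subset\mathbb C^{\deg v}$ be the space of vectors $a$ so obtained, and $\pi_v$ the orthogonal projection onto it. We often assume

**(A)** *zero is not an $L^2$ eigenvalue of any $A_v$.*

This allows threshold resonances, negative eigenvalues and positive embedded eigenvalues. Under (A), each $a\in Y_v$ determines a unique $\Phi_a$. Define $B_v$ on $Y_v$ by
$$\langle B_va,a'\rangle=\int_{X_v}W\Phi_a\overline{\Phi_{a'}} .$$
If $W=0$, set $B_v=0$ whether or not (A) holds. With derivatives directed away from the vertices, the limit equation is
$$iu_t=-u''+\gamma_eN(u)\ \text{ on each edge},\qquad u(v)\in Y_v,\qquad \pi_vu'(v)=B_vu(v). \tag{4}$$

Its energy space is $H^1_Y=\{g\in\bigoplus H^1(e):g(v)\in Y_v\}$. Galerkin approximation and the one-dimensional Gagliardo–Nirenberg inequality give a solution bounded in $H^1_Y$ for all $t\in\mathbb R$. It is unique because $H^1\subset L^\infty$.

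Fix smooth cutoffs $\zeta_v$ on $G$, equal to $1$ near $v$ and supported within distance $\ell_0/3$ of $v$. Under (A), define $J:H^1_Y\to\mathcal V$ by
$$Jg=g\chi+\sum_v\zeta_v\big(\Phi_{g(v)}(\cdot/\varepsilon)-g(v)\chi\big).$$
The added boundary layer has $L^2$ norm $O(\varepsilon^{1/2}\|g\|_{H^1})$.

**Theorem 1 (derivation of NLS on graphs).** *Let $M>0$. Let $\psi$ and $u$ solve (2) and (4) with data $\psi_0$ and $u_0$.*

*(a) Assume (A). If $u_0\in H^1_Y$, $\|u_0\|_{H^1}\le M$ and $\|\psi_0-Ju_0\|_\varepsilon\le M\varepsilon^{3/4}$, then*
$$\|\psi(t)-u(t)\chi\|\le C\varepsilon^{1/4}e^{Ct}\qquad\text{for all }t\ge0,$$
*where $C$ depends on the data only through $M$.*

*(b) Let $W=0$, and make no spectral assumption on the junctions. If $u_0$ is smooth and compactly supported away from the vertices, and $\|\psi_0-u_0\chi\|_\varepsilon\le M\varepsilon^{3/4}$, then for every $T$*
$$\sup_{0\le t\le T}\|\psi(t)-u(t)\chi\|\le C_T\varepsilon^{1/4}.$$

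Part (a) covers all data with $\|(1+|H|)^{1/2}\psi_0\|\lesssim1$; see the end of Section 3. Two special cases are worth stating.

* For Neumann walls and $V=0$, (A) always holds. The function $\tilde u_e=|S_e|^{-1/2}u_e$ solves $i\tilde u_t=-\tilde u''+N(\tilde u)$, is continuous at the vertices, and satisfies $\sum_e|S_e|\tilde u_e'(v)=\tilde u(v)\int_{C_v}W$. This justifies NLS with Kirchhoff and δ conditions.
* The planar Dirichlet L, T and Y junctions have a trapped mode and no bounded threshold solution (see [14] and the work of Nazarov cited there). Thus (A) holds, $Y_v=\{0\}$, and nonlinear waves are totally reflected in the limit.

**An occupied junction.** Now take one vertex, infinite edges and $W=0$, and drop the index $v$. Assume

**(B)** *the lowest eigenvalue of $A$ is $-\lambda<0$, and the rest of its spectrum lies in $(-\lambda/2,\infty)$. Moreover, $\lambda$ is not an eigenvalue of $A$, and $\mu+\lambda$ is not an eigenvalue of any cross-section.*

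Let $\varphi>0$ be the normalized ground state of $A$. For fixed $m>0$, let $Q=(m/\varepsilon)^{1/2}(\varphi(\cdot/\varepsilon)+O(\varepsilon))$ be the real nonlinear bound state constructed in Section 6.1. It satisfies
$$H_0Q+\sigma Q^3=-\omega Q,\qquad\|Q\|^2=m .$$

**Theorem 2 (trapped mass changes the vertex condition).** *Assume (A) and (B). Let $u_0$ be smooth and compactly supported away from the vertex, and let $\|\psi_0-Q-u_0\chi\|_\varepsilon\le M\varepsilon^2$. For every $T$ and every solution $\psi$ of (2), there is a real phase $\theta(t)$ such that*
$$\sup_{0\le t\le T}\|\psi(t)-e^{i\theta(t)}Q-u(t)\chi\|\le C_T\varepsilon^{1/4},$$
*where $u$ solves (4) with datum $u_0$ and with*
$$\langle Ba,a'\rangle=2\sigma m\int_X\varphi^2\,\Phi_a\overline{\Phi_{a'}} . \tag{5}$$

For example, take the Dirichlet strip $\mathbb R\times(0,1)$ with $V=-1$ on $|x|<\pi/2$. Separation of variables verifies (A) and (B), with $0<\lambda<1$ and $Y=\mathbb C(1,-1)$. After a sign change on one half-line, the limit is NLS on $\mathbb R$ with a δ potential of strength $2\sigma m\int\varphi^2\Phi_{(1,-1)}^2$. With the junction empty, there is no potential.

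We do not claim that the exponent $1/4$ is optimal. The proofs use classical ideas: correctors as in modulation theory [15], differentiation in time as in [1], modulation about bound states [16], and normal forms [17].

## 3. Linear estimates

In Sections 3 and 4 we assume (A) and allow a more general $\mathcal W$. Fix a small $\kappa>0$ and put
$$\rho=e^{-\kappa\operatorname{dist}(\cdot,\,\text{junctions})/\varepsilon},\qquad \Phi[a]=\sum_v\zeta_v\Phi_{a_v}(\cdot/\varepsilon).$$
We require only that $\mathcal W$ be self-adjoint and satisfy
$$\begin{aligned}|\langle\mathcal Wf,g\rangle|&\lesssim\varepsilon^{-1}\|\rho f\|\,\|\rho g\|,\\ \langle\mathcal W\Phi[a],\Phi[a']\rangle&=\sum_v\langle B_va_v,a_v'\rangle+O(\varepsilon^{1/2}|a||a'|).\end{aligned} \tag{6}$$

Divide $\Omega_\varepsilon$ into cells $I$ of diameter comparable to $\varepsilon$. Let $I^*$ be the union of $I$ and its neighbours, and set
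$$|f|_I=\|f\|_{L^\infty(I)}+\varepsilon^{1/2}\|\nabla f\|_{L^2(I)},\qquad |f|_{\rm u}=\sup_I|f|_I .$$
Since $d\le3$, the Caccioppoli and De Giorgi–Moser estimates give
$$|f|_I\lesssim\varepsilon^{-1/2}\big(\|f\|_{L^2(I^*)}+\varepsilon^2\|H_0f\|_{L^2(I^*)}\big). \tag{7}$$

### 3.1 Splitting off the first transverse mode

Put $f_\flat(x)=\int_{S_e}f(x,\varepsilon y)\chi_e(y)\,dy$ and $\hat f=f-f_\flat\chi$. Then
$$q_0(f,g)=\langle f_\flat',g_\flat'\rangle+\varepsilon^{-2}\mathfrak t(\hat f,\hat g), \tag{8}$$
where
$$\mathfrak t(F,F')=\int\varepsilon^2\nabla F\cdot\overline{\nabla F'}+(V-\mu)F\overline{F'} .$$
Gradients of hatted functions are taken separately on tubes and junctions.

The functions $\hat f$ form a space $\hat{\mathcal V}$. Its elements are piecewise $H^1$, satisfy the wall condition, are orthogonal to $\chi_e$ on each cross-section, and jump by a multiple of $\chi_e$ at each mouth. Let $j_vF$ be the vector of jump coefficients at $v$. Then
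$$j_v\hat f=f_\flat(v),\qquad |j_vF|\lesssim\varepsilon^{-1/2}\|F\|_\varepsilon .$$

Define $\mathfrak t_v$ in the same way on $\varepsilon X_v$. By the transverse spectral gap, $\mathfrak t_v+C\|\cdot\|^2_{L^2(\varepsilon C_v)}$ is coercive. By Rellich's theorem, $\mathfrak t_v$ is therefore Fredholm. If $\mathcal K_v$ is its kernel, then
$$\operatorname{dist}_{\|\cdot\|_\varepsilon}(F,\mathcal K_v)\lesssim\sup_{\|F'\|_\varepsilon=1}|\mathfrak t_v(F,F')|, \tag{9}$$
uniformly in $\varepsilon$ by scaling.

By (8), $\mathcal K_v$ consists exactly of the $\hat\Phi$ with $\Phi$ a bounded threshold solution. Hence $j_v\mathcal K_v=Y_v$, and (A) says that $j_v$ is injective on $\mathcal K_v$. Elements of $\mathcal K_v$ decay exponentially, so
$$|\mathfrak t(\hat\Phi[a],F)|\lesssim e^{-c/\varepsilon}|a|\,\|F\|_\varepsilon. \tag{10}$$

**Lemma 3.** *For $f\in D(H_0)$, put*
$$a_v=\pi_vf_\flat(v),\qquad r=\hat f-\hat\Phi[a],\qquad n=\|f_\flat\|_{H^1},\qquad n_2=n+\|H_0f\| .$$
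*Then*
$$\varepsilon^{1/2}|f_\flat(v)-a_v|\lesssim\|r\|_\varepsilon\lesssim s:=\varepsilon^2n_2+\varepsilon^{3/2}(nn_2)^{1/2}.$$

*Proof.* The first inequality holds because $j_vr=f_\flat(v)-a_v$.

On the edges $-f_\flat''=(H_0f)_\flat$, so $|f_\flat'(v)|^2\lesssim nn_2$. Integrating by parts in (8) gives, for $F\in\hat{\mathcal V}$,
$$\mathfrak t(\hat f,F)=\varepsilon^2\langle H_0f,F\rangle+\varepsilon^2\sum_v\langle f_\flat'(v),j_vF\rangle=O(s\|F\|_\varepsilon).$$

Moving a cutoff from one argument of $\mathfrak t$ to the other costs $O(\varepsilon s_1\|F\|_\varepsilon)$, where $s_1$ is the $\|\cdot\|_\varepsilon$ norm of $\hat f$ on $\bigcup\operatorname{supp}\zeta_v'$. Apply (9) to each $\zeta_v\hat f$, and coercivity on the tubes to $(1-\sum\zeta_v)\hat f$. We obtain $\tilde a$ such that $\tilde r=\hat f-\hat\Phi[\tilde a]$ satisfies $\|\tilde r\|_\varepsilon\lesssim s+\varepsilon s_1$. Moreover,
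$$s_1\lesssim\|\tilde r\|_\varepsilon+e^{-c/\varepsilon}|\tilde a|,\qquad|\tilde a_v-f_\flat(v)|\lesssim\varepsilon^{-1/2}\|\tilde r\|_\varepsilon .$$
Absorbing the small terms gives $\|\tilde r\|_\varepsilon\lesssim s$. Finally, $\|r-\tilde r\|_\varepsilon\lesssim\varepsilon^{1/2}|a-\tilde a|\lesssim s$. ∎

### 3.2 Coercivity at low energy

Let $P=1_{[-\delta,\delta]}(\varepsilon^2H)$ and $\|f\|_*=\|(1+|H|)^{1/2}f\|$. Here $\delta>0$ is a sufficiently small constant. In particular, it is less than $1/2$ and less than half of every transverse spectral gap.

**Lemma 4.**

1. *For $f\in D(H)$, we have $|f|_{\rm u}\lesssim\|f\|+\|Hf\|$.*
2. *For $f\in\operatorname{Ran}P$,*
$$\|f\|_*^2\le q(f)+C\|f\|^2,\qquad n+\varepsilon^{-1}\|r\|_\varepsilon\lesssim\|f\|_*,\qquad\|f\|_\infty^2\lesssim\|f\|\,\|f\|_* .$$
3. *For $g\in H^1_Y$, we have $\|PJg\|_*+\varepsilon^{-1}\|(1-P)Jg\|_\varepsilon\lesssim\|g\|_{H^1}$.*

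*Proof.* Put $b=\|f\|+\varepsilon\|Hf\|$. Since $\|\mathcal W\|\lesssim\varepsilon^{-1}$, Lemma 3 gives
$$\varepsilon^{-2}\|r\|_\varepsilon^2\lesssim\varepsilon n^2+nb+b^2 .$$
Also $\|f_\flat\|_\infty^2\lesssim n\|f\|$, so (6) gives $|\langle\mathcal Wf,f\rangle|\lesssim n\|f\|+\varepsilon^{-1}\|r\|^2$. Inserting these bounds and (10) into (8), we find
$$n^2\le2q(f)+Cb^2,\qquad\varepsilon^{-1}\|r\|_\varepsilon\lesssim n+b. \tag{11}$$
By (7),
$$|f|_{\rm u}\lesssim\|f_\flat\|_\infty+\varepsilon^{-1/2}(\|r\|+\varepsilon^2\|H_0f\|)\lesssim(n\|f\|)^{1/2}+\varepsilon^{1/2}(n+b). \tag{12}$$
This proves assertion 1.

Let $\tau\in[-\delta\varepsilon^{-2},0)$ lie in the spectrum of $H$. Applying (11) to approximate eigenvectors gives, for small $\delta$,
$$0\le2\tau+C(1+\varepsilon^2\tau^2)\le\tau+C .$$
Thus $H\ge-C$ on $\operatorname{Ran}P$. On that space $b\lesssim\|f\|_*$ and $\varepsilon\|f\|_*\lesssim\|f\|$, so (11) and (12) give assertion 2.

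For assertion 3, let $\|g\|_{H^1}=1$. By (6), (8) and (10), we have $|q(Jg)|\lesssim1$ and $|q(Jg,f)|\lesssim\varepsilon^{-1}\|f\|_\varepsilon$. On $\operatorname{Ran}(1-P)$, the norms $\|f\|_\varepsilon$ and $\varepsilon\||H|^{1/2}f\|$ are equivalent. Choosing $f=\operatorname{sgn}(H)(1-P)Jg$ gives $\|(1-P)Jg\|_\varepsilon\lesssim\varepsilon$. Hence
$$q(PJg)=q(Jg)-q((1-P)Jg)=O(1),$$
and assertion 2 applies. ∎

If $\|\psi_0\|_*\lesssim1$, then $\|(1-P)\psi_0\|_\varepsilon\lesssim\varepsilon$. By the two lemmas, $(P\psi_0)_\flat$ is bounded in $H^1$ and has vertex values within $O(\varepsilon^{1/2})$ of $Y_v$. Correcting these values on intervals of length $\varepsilon$ gives a bounded $u_0\in H^1_Y$ with $\|\psi_0-Ju_0\|_\varepsilon\lesssim\varepsilon$. So Theorem 1(a) covers such data.

## 4. The low-energy model

Consider the following ordinary differential equation in $\operatorname{Ran}P$:
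$$i\eta_t=H\eta+PN(\eta),\qquad\eta(0)=PJu_0 . \tag{13}$$

**Proposition 5.** *If $\|u_0\|_{H^1}\le M$, then $\|\eta\|_*+\|\eta\|_\infty\lesssim1$ for all $t\in\mathbb R$. For $t\ge0$,*
$$\|\eta(t)-u(t)\chi\|\lesssim\varepsilon^{1/4}e^{Ct}.$$

*Proof.* Equation (13) conserves mass and energy. Lemma 4 gives $\|\eta\|_{L^4}^4\lesssim\|\eta\|^3\|\eta\|_*$, and the uniform bounds follow.

Both $\eta$ and $u$ are bounded in their energy spaces, and their time derivatives are bounded in the dual spaces. So $\eta,u,N(\eta),N(u)$ are uniformly $\frac12$-Hölder in time with values in $L^2$. Let a superscript $h$ denote mollification in time at scale $h=\varepsilon^{1/2}$. It changes these four functions by $O(\varepsilon^{1/4})$.

Put $f=\eta^h$, $g=u^h$ and $w=f-Jg$. The equations give
$$\|g\|_{H^2}+\|g_t\|_{H^1}+\|Hf\|\lesssim\varepsilon^{-1/2},$$
and $g$ satisfies both vertex conditions. By (6), $\|\mathcal Wf\|\lesssim\varepsilon^{-1/2}$ as well. Lemma 3 therefore gives $\|r\|_\varepsilon\lesssim\varepsilon^{5/4}$. With $\alpha_v=\pi_vw_\flat(v)$, it follows that
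$$|w_\flat(v)-\alpha_v|\lesssim\varepsilon^{3/4},\qquad\|\hat w\|\lesssim\varepsilon^{1/2},\qquad\|w\|_\infty\lesssim1 .$$
Since $q(w)$ is real, $\frac12\frac d{dt}\|w\|^2=\operatorname{Im}(I_1+I_2-I_3)$, where
$$\begin{aligned}I_1&=q(Jg,w)+\langle g'',w_\flat\rangle,\\ I_2&=\langle PN(\eta)^h-\gamma N(u)^h\chi,w\rangle,\\ I_3&=\langle\hat\Phi[(ig_t(v))_v],w\rangle .\end{aligned}$$

*The term $I_1$.* By (8), (10), the vertex conditions and $|g'(v)|\lesssim\varepsilon^{-1/4}$,
$$\begin{aligned}q_0(Jg,w)+\langle g'',w_\flat\rangle&=-\sum_v\langle g'(v),w_\flat(v)\rangle+O(\varepsilon)\\&=-\sum_v\langle B_vg(v),\alpha_v\rangle+O(\varepsilon^{1/2}).\end{aligned}$$
Functions in $H^1(e)$ are $\frac12$-Hölder, so
$$\|\rho(Jg-\Phi[(g(v))_v])\|+\|\rho(w-\Phi[\alpha])\|\lesssim\varepsilon .$$
Then (6) gives $\langle\mathcal WJg,w\rangle=\sum_v\langle B_vg(v),\alpha_v\rangle+O(\varepsilon^{1/2})$. Hence $|I_1|\lesssim\varepsilon^{1/2}$.

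*The term $I_2$.* We may drop $P$ at cost $O(\varepsilon)$, since $(1-P)w=-(1-P)Jg$. In $L^2$,
$$N(\eta)^h-\gamma N(u)^h\chi=N(g\chi)-\gamma N(g)\chi+O(\|w\|+\varepsilon^{1/4}).$$
The leading term has no first-mode component, so it pairs only with $\hat w$. Hence $|I_2|\lesssim\|w\|^2+\varepsilon^{1/2}$.

*The term $I_3$.* Since $\|\hat\Phi[a]\|_{L^1}\lesssim\varepsilon|a|$, we have $|I_3|\lesssim\varepsilon^{1/2}$.

As $\|w(0)\|\lesssim\varepsilon^{1/4}$, Gronwall's lemma finishes the proof. ∎

Call a function on $G$ *interior* if it is smooth and compactly supported away from the vertices.

**Lemma 6.** *If $u_0$ is interior, then for all $k$ and $T$,*
$$\|\partial_t^k\eta\|+\|H\partial_t^k\eta\|+|\partial_t^k\eta|_{\rm u}\lesssim1\quad\text{on }[0,T].$$
*Moreover, $\partial_t^k\eta(0)=g_k\chi+O(\varepsilon^\infty)$ in the graph norm of $H$, with $g_k$ interior and independent of $\varepsilon$.*

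*Proof.* For interior $g$, we have $H(g\chi)=-g''\chi+O(\varepsilon^\infty)$. Iterating gives $(1-P)(g\chi)=O(\varepsilon^\infty)$ in the graph norm.

For a transverse profile $\phi\perp\chi_e$, put $\tilde\phi=(-\Delta_{S_e}-\mu)^{-1}\phi$. Then
$$g\phi=\varepsilon^2H(g\tilde\phi)+\varepsilon^2g''\tilde\phi+O(\varepsilon^\infty).$$
By the choice of $\delta$, the quantity $s(g)=\sup_{\|\phi\|=1}\|P(g\phi)\|$ satisfies $s(g)\le\frac12s(g)+C\varepsilon^2s(g'')+O(\varepsilon^\infty)$. Thus $s(g)=O(\varepsilon^\infty)$, and $P(g\chi^3)=\gamma g\chi+O(\varepsilon^\infty)$. The assertion at $t=0$ follows by differentiating (13).

For the bounds, we prove $\|\partial_t^k\eta\|+\|\partial_t^kN(\eta)\|\lesssim1$ by induction. Assume this for all orders below $k$. The equation and Lemma 4 bound $\partial_t^j\eta$ in $L^\infty$ for $j\le k-2$, and give $\|\partial_t^{k-1}\eta\|_\infty\lesssim1+\|\partial_t^k\eta\|$. Placing the highest derivative of each product in $L^2$, we get
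$$\|\partial_t^kN(\eta)\|\lesssim1+\|\partial_t^k\eta\| .$$
Gronwall's lemma closes the induction. The other two norms are then controlled by the equation and Lemma 4. ∎

## 5. Proof of Theorem 1

The following stability lemma uses no spectral assumption.

**Lemma 7.** *Let $U(t)\in D(H)$ be Lipschitz in $L^2$ on $[0,T]$. Suppose that*
$$\|U\|+\|U\|_\infty+|q(U)|+\varepsilon\|HU\|\lesssim1,\qquad\|iU_t-HU-N(U)\|\lesssim\varepsilon,$$
*and $\|\psi_0-U(0)\|_\varepsilon\lesssim\varepsilon^{3/4}$. Then*
$$\|\psi(t)-U(t)\|_\varepsilon\le C\varepsilon^{3/4}e^{Ct}$$
*as long as the right side is at most $\varepsilon^{1/2}$. The constant $C$ depends on $U$ and $T$ only through the assumed bounds.*

*Proof.* Let $w=\psi-U$ and $y=\|w\|^2+\varepsilon^{3/2}$. The hypotheses give $\varepsilon^2E(\psi_0)\lesssim\varepsilon^{3/2}$. The energy inequality and (1) then give $\varepsilon^2q(\psi)\lesssim\varepsilon^{3/2}+\varepsilon\|w\|_\varepsilon^4$. Now
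$$q(w)=q(\psi)-2\operatorname{Re}\langle HU,w\rangle-q(U),\qquad\|w\|_\varepsilon^2\le\varepsilon^2q(w)+C\|w\|^2 .$$
By (3), the quartic term can be absorbed, and we obtain $\|w\|_\varepsilon^2\lesssim y$.

In the $L^2$ identity for $w$, the term $|w|^4$ is real and drops out. Therefore
$$y'\lesssim\|w\|^2+\|w\|_{L^3}^3+\varepsilon\|w\|\lesssim y+\varepsilon^{-1/2}y^{3/2}.$$
This is $O(y)$ while $y\le\varepsilon$. ∎

**Proof of (a).** Put
$$\xi=-H^{-1}(1-P)N(\eta),\qquad U=\eta+\xi . \tag{14}$$
Then $\|\xi\|+\varepsilon^2\|H_0\xi\|\lesssim\varepsilon^2$, and (7) gives $|\xi|_{\rm u}\lesssim\varepsilon^{3/2}$. Also $\|H\eta\|+\|\eta_t\|\lesssim\varepsilon^{-1}$, so $\|\xi_t\|\lesssim\varepsilon$. Consequently the residual
$$iU_t-HU-N(U)=i\xi_t+N(\eta)-N(U) \tag{15}$$
is $O(\varepsilon)$ in $L^2$. Lemma 4 gives $\|\psi_0-U(0)\|_\varepsilon\lesssim\varepsilon^{3/4}$.

Lemma 7 and Proposition 5 prove the estimate while $C\varepsilon^{1/4}e^{Ct}\le1$. Afterwards it follows from mass conservation. ∎

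**Proof of (b).** Let $\mathcal Z$ be the span of the functions $\zeta_v\Xi(\cdot/\varepsilon)$, where $\Xi\in L^2$ and $A_v\Xi=0$. Let $\Pi_0$ be the orthogonal projection onto $\mathcal Z$. Then $H_0\Pi_0=O(\varepsilon^\infty)$. Set
$$H'=H_0+\varepsilon^{-2}\Pi_0 .$$

Elements of $\mathcal Z$ have no first-mode component. So (8) holds for $H'$ with $\|\Pi_0\cdot\|^2$ added to $\mathfrak t$. Up to exponentially small errors, this adds to $\mathfrak t_v$ the form of the projection onto $\ker A_v$. The new kernel is $\mathcal K_v\ominus\ker A_v$, which $j_v$ maps bijectively onto $Y_v$.

Sections 3 and 4 therefore apply to $H'$, with $B_v=0$. The only extra term is $\|\Pi_0f\|$ in (12), and it is at most $\|r\|+O(\varepsilon^\infty)n$.

Define $\eta$ and $U$ by (13) and (14) for $H'$. Since $\Pi_0P=O(\varepsilon^\infty)$, we have $\varepsilon^{-2}\Pi_0U=-\Pi_0N(\eta)+O(\varepsilon^\infty)$. Thus
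$$iU_t=H_0U+(1-\Pi_0)N(U)+O(\varepsilon).$$
By Lemma 6, $\|U_t\|_\infty+\|H_0U\|\lesssim1$ on $[0,T]$.

Let $p_0\in\mathcal Z$ solve $i\partial_tp_0=\Pi_0N(U+p_0)$ with $p_0(0)=0$. Put
$$\mathcal I=\varepsilon^{-1}\int\big(|U+p_0|^4-|U|^4\big).$$
On $\mathcal Z$, each norm $\|\cdot\|_{L^s}$ is equivalent to $\varepsilon^{1/s}\|\cdot\|_\infty$. Hence $\mathcal I\ge c\|p_0\|_\infty^4-C$. The contribution of $\partial_tp_0$ to $\mathcal I'$ vanishes, so $|\mathcal I'|\lesssim1+\|p_0\|_\infty^3$. It follows that $\|p_0\|_\infty+\|\partial_tp_0\|_\infty\lesssim1$ on $[0,T]$.

Now $F=(1-\Pi_0)(N(U+p_0)-N(U))$ and $F_t$ are $O(\varepsilon)$ in $L^1$ and $O(\varepsilon^{1/2})$ in $L^2$. Solve
$$i\partial_tp_1=H'p_1+F,\qquad p_1(0)=0 .$$
By Lemma 4 and duality, $(H'+i)^{-1}:L^1\to L^2$ is uniformly bounded. Integration by parts in Duhamel's formula gives $\|p_1\|\lesssim\varepsilon$. Differentiating the equation gives $\|\partial_tp_1\|+\|H'p_1\|\lesssim\varepsilon^{1/2}$, so $\|p_1\|_\infty\lesssim1$. Since $\Pi_0F=0$, we also have $\Pi_0p_1=O(\varepsilon^\infty)$.

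Adding the three equations shows that $U+p_0+p_1$ satisfies the hypotheses of Lemma 7 for $H_0$. It differs from $\eta$ by $O(\varepsilon^{1/2})$ in $L^2$, so Proposition 5 concludes the proof. ∎

## 6. Proof of Theorem 2

In this section $\psi$ and $E$ refer to the operator $H_0$, and constants may depend on $T$. The solution now has size $\varepsilon^{-1/2}$ in the junction, so a direct Gronwall estimate would lose a factor $e^{C/\varepsilon}$. We construct an accurate approximate solution and then exploit oscillation.

### 6.1 Preliminaries

Put $|f|_{\rm loc}=|f/\rho|_{\rm u}$. The norm $|\cdot|_{\rm u}$ is an algebra norm, and
$$\begin{gathered}|fg|_{\rm loc}\lesssim|f|_{\rm loc}|g|_{\rm u},\qquad\|f\|_\varepsilon\lesssim\varepsilon^{1/2}|f|_{\rm loc},\\ \|fg\|_\varepsilon\lesssim(\|f\|+\varepsilon^2\|H_0f\|)\,|g|_{\rm u}.\end{gathered} \tag{16}$$
The last bound follows by summing (7) over cells.

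We use the Combes–Thomas argument [18] in the following form. Add to $\varepsilon^2H_0$ a bounded potential and a bounded symmetric finite-rank operator with exponentially localized range. If the sum is at least $c>0$, its inverse decays exponentially in the number of intervening cells. By (7), the inverse is then bounded for $|\cdot/\rho|_{\rm u}$ and $|\cdot/\rho^2|_{\rm u}$, provided $\kappa$ is small.

To construct $Q$, write $Q=\varepsilon^{-1/2}s(\varphi+h)(\cdot/\varepsilon)$ with $h\perp\varphi$. The equation becomes
$$(A+\varepsilon^2\omega)(\varphi+h)=-\sigma\varepsilon s^2(\varphi+h)^3 .$$
Project onto $\varphi$ and $\varphi^\perp$ and apply the contraction principle. This gives $\varepsilon^2\omega=\lambda+O(\varepsilon)$ and $h=O(\varepsilon)$ in the norm $|\cdot/\rho^2|_{\rm u}$. Choose $s=\sqrt m+O(\varepsilon)$ so that the mass is $m$.

Let $L_j=H_0+j\sigma Q^2$ and $L=L_1$, and let $\Pi$ project onto $Q^\perp$. We have $LQ=-\omega Q$ and $\|\varepsilon^2Q^2\|_\infty\lesssim\varepsilon$. Hence (B) implies
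$$L+\omega/2\ge c\,\varepsilon^{-2}\quad\text{on }Q^\perp. \tag{17}$$
Thus $L_2+2\omega$, $H_0+3\omega$, and $\Pi(L_j+\omega)\Pi$ on $Q^\perp$ all have inverses of size $O(\varepsilon^2)$ for $|\cdot|_{\rm loc}$.

**Lemma 8 (radiation).** *Suppose $|\partial_t^kF|_{\rm loc}\lesssim\varepsilon^{-1/2}$ on $[0,T+1]$ for $k\le5$, and $\partial_t^kF(0)=0$ for $k\le4$. Then the solution of*
$$iZ_t=(L_2-\omega)Z+F,\qquad Z(0)=0,$$
*satisfies on $[0,T]$*
$$|Z|_{\rm u}+|Z_t|_{\rm u}\lesssim\varepsilon^{3/2},\qquad\|Z\|_\varepsilon+\|Z_t\|_\varepsilon\lesssim\varepsilon .$$

*Proof.* We first show that, at unit scale, $|(A-s)^{-1}f|_{\rm u}\lesssim|f|_{\rm loc}$ for $s$ near $\lambda$ with $\operatorname{Im}s>0$. Since $\lambda$ is not a threshold, separation of variables on the ends gives this bound with an extra term: the $L^2$ norm of $(A-s)^{-1}f$ on a bounded neighbourhood of the junction.

If that term could not be removed as $s\to\lambda$, compactness would give a nonzero outgoing solution of $(A-\lambda)\phi=0$. Conservation of flux forces its propagating modes to vanish. It would then lie in $L^2$, contrary to (B).

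Let $\mathcal R_\tau=(L_2-\omega-\tau-i)^{-1}$. For $|\tau|\le c\varepsilon^{-2}$, a Neumann series gives $|\mathcal R_\tau f|_{\rm u}\lesssim\varepsilon^2|f|_{\rm loc}$. For larger $|\tau|$, use $\|\mathcal R_\tau\|\le1$ and (7). In both cases
$$|\mathcal R_\tau f|_{\rm u}\lesssim\varepsilon^2\langle\tau\rangle|f|_{\rm loc}.$$
Next,
$$\|\mathcal R_\tau f\|^2=|\operatorname{Im}\langle f,\mathcal R_\tau f\rangle|\le\|f\|_{L^1}\|\mathcal R_\tau f\|_\infty\lesssim\varepsilon^3\langle\tau\rangle|f|_{\rm loc}^2 .$$
The real part of the same pairing gives $\|\mathcal R_\tau f\|_\varepsilon\lesssim\varepsilon^{3/2}\langle\tau\rangle|f|_{\rm loc}$.

Extend $F$ by zero to $t<0$ and cut it off smoothly after time $T$. Then $F=\int e^{-i(\tau+i)t}\tilde F(\tau)\,d\tau$ with $|\tilde F|_{\rm loc}\lesssim\varepsilon^{-1/2}\langle\tau\rangle^{-5}$. The causal solution is
$$Z=-\int e^{-i(\tau+i)t}\mathcal R_\tau\tilde F(\tau)\,d\tau,$$
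and the bounds follow. ∎

### 6.2 The approximate solution

The auxiliary operator
$$\mathcal W=2\sigma Q^2-\sigma^2Q^2(L_2+2\omega)^{-1}Q^2$$
satisfies (6) with $B$ given by (5). Its second term contributes only $O(\varepsilon)$ to the vertex form. Let $\eta$ and $U_0=\eta+\xi$ be given by (13) and (14) for $H=H_0+\mathcal W$.

By Lemma 6, all time derivatives of $U_0$ are bounded in $|\cdot|_{\rm u}$ and in $L^2$. Those of $\xi$ are $O(\varepsilon^2)$ in $\|\cdot\|_\varepsilon$ and $O(\varepsilon^{3/2})$ in $|\cdot|_{\rm u}$. By (16), the residual (15) is $O(\varepsilon^2)$ in $\|\cdot\|_\varepsilon$.

With $z=e^{i\theta}$, set
$$U(t,\theta)=zQ+\Lambda,\qquad\Lambda=\sum_{n=-1}^3z^nU_n(t).$$
We define the other $U_n$, and a real function $\nu(t)$, by
$$\begin{aligned}
(L_2+2\omega)U_2&=-\sigma Q^2\bar U_0,\\
(L_2+\omega)U_1+\sigma Q^2\bar U_1+\nu Q&=-2\sigma Q(|U_0|^2+U_0U_2),\\
(i\partial_t+\omega+\nu-L_2)U_{-1}&=\sigma QU_0(U_0+2\bar U_2)+R_{-1},\\
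(H_0+3\omega)U_3&=-\sigma(Q^2\bar U_{-1}+2QU_2\bar U_0),
\end{aligned}$$
where $R_{-1}$ is a small error specified below.

The real and imaginary parts of the second equation involve $L_3+\omega$ and $L+\omega$ respectively. Solve both in $Q^\perp$, and choose $\nu$ to match the real $Q$-component. The imaginary $Q$-component vanishes because
$$\int Q^2U_0U_2=-\sigma\langle(L_2+2\omega)^{-1}Q^2\bar U_0,Q^2\bar U_0\rangle\in\mathbb R .$$

For the third equation, put $\Theta=\int_0^t\nu$. Apply Lemma 8 to $e^{-i\Theta}\sigma QU_0(U_0+2\bar U_2)$ minus its Taylor polynomial of degree four at $t=0$, and set $U_{-1}=e^{i\Theta}Z$. Lemma 6 gives $|Q\,\partial_t^kU_0(0)|_{\rm loc}\lesssim\varepsilon$. The polynomial therefore produces an error with $|R_{-1}|_{\rm loc}\lesssim\varepsilon$.

The resulting functions and their first time derivatives satisfy
$$\begin{gathered}|\nu|\lesssim1,\qquad|U_2|_{\rm loc}\lesssim\varepsilon,\qquad|U_1|_{\rm loc}\lesssim\varepsilon^{3/2},\qquad|U_3|_{\rm loc}\lesssim\varepsilon^{5/2},\\ |U_{-1}|_{\rm u}\lesssim\varepsilon^{3/2},\qquad\|U_{-1}\|_\varepsilon\lesssim\varepsilon .\end{gathered}$$
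In particular, $\|\Lambda\|_\infty\lesssim1$, and $\Lambda-U_0$ and $\partial_\theta\Lambda$ are $O(\varepsilon)$ in both $\|\cdot\|_\varepsilon$ and $L^\infty$.

**Lemma 9.** *Let $R=i\partial_tU+i(\omega+\nu)\partial_\theta U-H_0U-N(U)$. Uniformly in $\theta$ and $t\in[0,T]$,*
$$\|R\|_\varepsilon\lesssim\varepsilon^{3/2},\qquad\|\psi_0-U(0,0)\|_\varepsilon\lesssim\varepsilon^2,\qquad E(U)=E(Q)+O(1).$$

*Proof.* Expand
$$|U|^2U=zQ^3+2Q^2\Lambda+z^2Q^2\bar\Lambda+2zQ|\Lambda|^2+\bar zQ\Lambda^2+|\Lambda|^2\Lambda ,$$
and note that $\mathcal WU_0=2\sigma Q^2U_0+\sigma Q^2\bar U_2$. Up to complex conjugation of factors, the defining equations cancel all products of the types
$$Q^3,\quad Q^2U_0,\quad QU_0^2,\quad U_0^3,\quad Q^2U_2,\quad Q^2U_{\pm1},\quad QU_0U_2 .$$
Every other product containing $Q$, $U_1$, $U_2$ or $U_3$ is $O(\varepsilon)$ in $|\cdot|_{\rm loc}$. So are $R_{-1}$ and, for $n\ge1$, the terms $\partial_tU_n$ and $\nu U_n$. The remaining products involve only $U_0$ and $U_{-1}$, with at least one factor $U_{-1}$. By (16) and the algebra property of $H^1\cap L^\infty$, all these terms are $O(\varepsilon^{3/2})$ in $\|\cdot\|_\varepsilon$.

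The bound at $t=0$ follows from Lemma 6 and the estimates above, since $U_{-1}(0)=0$ and $|U_2(0)|_{\rm loc}\lesssim\varepsilon^{5/2}$.

For the energy, $q_0(U_0)=O(1)$ and $\|H_0U_0\|\lesssim\varepsilon^{-1/2}$ imply $q_0(\Lambda)=O(1)$. Expanding about $zQ$ gives
$$E(U)=E(Q)-\omega\operatorname{Re}\Big[\bar z\big(\langle U_0,Q\rangle+\overline{\langle U_2,Q\rangle}\big)\Big]+O(1).$$
The equation for $U_0$ gives $\|L_2U_0\|\lesssim1$. Pairing $L_2U_0$ and the equation for $U_2$ with $Q$ yields
$$\omega\langle U_0,Q\rangle=\sigma\langle U_0,Q^3\rangle+O(1),\qquad\omega\overline{\langle U_2,Q\rangle}=-\sigma\langle U_0,Q^3\rangle+O(1).$$
The two leading terms cancel. ∎

### 6.3 Stability

By the implicit function theorem, as long as $w$ is small there is a Lipschitz phase $\theta(t)$ such that
$$w:=\psi-U(t,\theta(t))=\alpha zQ+p,\qquad\alpha\in\mathbb R,\quad p\perp Q .$$
Initially $\|w\|_\varepsilon\lesssim\varepsilon^2$. Work on the maximal interval $[0,T_*]\subset[0,T]$ on which
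$$\|w\|\le\varepsilon^{23/16}. \tag{18}$$
By (3), $\|w\|_\varepsilon\lesssim1$. With $\beta=\theta'-\omega-\nu$,
$$iw_t=H_0w+N(\psi)-N(U)-\tilde R,\qquad\tilde R=R+i\beta\partial_\theta U . \tag{19}$$
The part of $N(\psi)-N(U)$ that is nonlinear in $w$ is
$$N_2=\sigma(2U|w|^2+\bar Uw^2+|w|^2w).$$

**Step 1: modulation.** Differentiate $\langle w,zQ\rangle=m\alpha$. The two terms $i\omega m\alpha$ cancel because $LQ=-\omega Q$. Also $\langle\partial_\theta U,zQ\rangle=im+O(\varepsilon)$, and (1) gives $|\langle N(\psi)-N(U),Q\rangle|\lesssim\varepsilon^{-1}\|w\|$. Taking real and imaginary parts,
$$|\alpha'|+|\beta|\lesssim\varepsilon^{-1}\|w\|+\varepsilon^{3/2}. \tag{20}$$

**Step 2: the gradient.** Write $(f,g)=\operatorname{Re}\langle f,g\rangle$, and set
$$\mathcal S=E+\tfrac\omega2\|\cdot\|^2,\qquad\Gamma=\mathcal S(U)+(\mathcal S'(U),w).$$
Let $\dot U$ be the total time derivative of $U(t,\theta(t))$. The equations read
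$$i(\psi_t-i\omega\psi)=\mathcal S'(\psi),\qquad i(\dot U-i\omega U)=\mathcal S'(U)+\tilde R .$$
Using gauge invariance, they give
$$\Gamma'=-(\dot U-i\omega U,N_2)-(i\tilde R,\mathcal S'(\psi)-\mathcal S'(U)).$$
This is valid for weak solutions, since $\mathcal S'(U)$ and $w$ both lie in $L^\infty\mathcal V\cap W^{1,\infty}\mathcal V'$.

The leading term $i\omega zQ$ cancels in $\dot U-i\omega U$, so $\varepsilon^2\|\dot U-i\omega U\|_\infty\lesssim1$. By (1) and (18),
$$\|N_2\|_{L^1}\lesssim\varepsilon^{-1/2}\|w\|^2+\|w\|_\varepsilon^2,\qquad\|N(\psi)-N(U)\|\lesssim\varepsilon^{-1}\|w\|_\varepsilon .$$
Hence $\varepsilon^2|(f,\mathcal S'(\psi)-\mathcal S'(U))|\lesssim\|f\|_\varepsilon\|w\|_\varepsilon$. For $f=\partial_\theta U$, the bound improves to $\varepsilon\|w\|_\varepsilon$, because $\varepsilon^2\|(H_0+\omega)Q\|+\|\partial_\theta\Lambda\|_\varepsilon\lesssim\varepsilon$. With (20), we obtain
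$$\varepsilon^2|\Gamma'|\lesssim\varepsilon^{-1/2}\|w\|^2+\|w\|_\varepsilon^2+\varepsilon^3\lesssim\varepsilon^{19/8}+\|w\|_\varepsilon^2 .$$

On the other hand, $\mathcal S(\psi(t))\le\mathcal S(\psi_0)$ and
$$\varepsilon^2(\mathcal S(\psi)-\Gamma)=\tfrac12\|w\|_\varepsilon^2+O(\|w\|^2+\varepsilon\|w\|_\varepsilon^2).$$
Gronwall's lemma gives
$$\|w\|_\varepsilon^2+\varepsilon^2|\Gamma(t)-\Gamma(0)|\lesssim\varepsilon^{19/8}. \tag{21}$$
By (1), (18) and (21),
$$\|N_2\|\lesssim\varepsilon^{-1}\|w\|^{1/2}\|w\|_\varepsilon^{3/2}+\varepsilon^{-1}\|w\|_\varepsilon^3\lesssim\varepsilon^{3/2}. \tag{22}$$

**Step 3: the trapped mass.** We have
$$\Gamma=E(U)+(E'(U),w)+\tfrac\omega2(\|\psi\|^2-\|w\|^2).$$
The definition of $R$ gives $E'(U)=-\omega zQ+O(\varepsilon^{-1})$ in $L^2$. So $(E'(U),w)=-\omega m\alpha+O(1)$. Lemma 9, (21) and mass conservation now imply $\omega|\alpha(t)-\alpha(0)|\lesssim1$. Therefore
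$$|\alpha|\lesssim\varepsilon^2. \tag{23}$$

**Step 4: normal form.** Apply $\Pi$ to (19). Use (20), (22), (23), the identity $\Pi\partial_\theta U=\Pi\partial_\theta\Lambda$, and the expansion $U^2=z^2Q^2+2zQU_0+O(1)$ in $L^\infty$. This gives
$$ip_t=Lp+\Pi V_1p+\sum_{k=1}^2z^kF_k\bar p+\alpha zf+O(\|p\|+\varepsilon^{3/2}), \tag{24}$$
with the error in $L^2$, where
$$\begin{gathered}V_1=\sigma(2|U|^2-Q^2),\qquad f=2\sigma\Pi Q^3,\\ F_1=2\sigma\Pi QU_0\Pi,\qquad F_2=\sigma\Pi Q^2\Pi .\end{gathered}$$
The potential $V_1$ is real, and $\|V_1\|_\infty+\|F_k\|+\|\partial_tF_k\|+\|f\|\lesssim\varepsilon^{-1}$.

On $Q^\perp$, define
$$K_k=\int_0^\infty e^{-s(L+k\omega/2)}F_k\,e^{-s(L+k\omega/2)}\,ds,\qquad g=(L+\omega)^{-1}f .$$
By (17), $\|K_k\|+\|\partial_tK_k\|+\|g\|\lesssim\varepsilon$, and
$$LK_k+K_kL+k\omega K_k=F_k .$$
This identity also shows that $K_k$ and its adjoint preserve $D(L)$, and hence the form domain. Set
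$$\tilde p=p+\sum_{k=1}^2z^kK_k\bar p+\alpha zg .$$
Then $\|\tilde p-p\|\lesssim\varepsilon\|p\|+\varepsilon^3$.

Apply $i\partial_t-L$ to the added terms. The leading part of the result is $-\sum_kz^kF_k\bar p-\alpha zf$, which cancels the corresponding terms of (24). The rest is $O(\|p\|+\varepsilon^{3/2})$, by (20), (23) and the bound $\|ip_t-Lp\|\lesssim\varepsilon^{-1}\|p\|+\varepsilon$. The term $V_1(p-\tilde p)$ has the same size. Thus
$$i\tilde p_t=(L+\Pi V_1\Pi)\tilde p+O(\|\tilde p\|+\varepsilon^{3/2}).$$

The operator on the right is self-adjoint, so Gronwall's lemma gives $\|\tilde p\|\lesssim\varepsilon^{3/2}$. With (23), we get $\|w\|\lesssim\varepsilon^{3/2}$. This improves (18), so $T_*=T$.

Finally,
$$\|\psi-e^{i\theta}Q-\eta\|\le\|w\|+\|\Lambda-\eta\|\lesssim\varepsilon .$$
Proposition 5 gives $\|\eta-u\chi\|\lesssim\varepsilon^{1/4}$, where $u$ has the vertex operator (5). This proves Theorem 2. ∎
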